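\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\cl}{c\ell}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}

\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
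\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\av}{{\bar a}}
\newcommand{\bv}{{\bar b}}
\newcommand{\cv}{{\bar c}}
\newcommand{\sv}{{\bar s}}
\newcommand{\uv}{{\bar u}}
\newcommand{\vv}{{\bar v}}
\newcommand{\wv}{{\bar w}}
\newcommand{\x}{{\bar x}}
\newcommand{\y}{{\bar y}}
\newcommand{\0}{\emptyset}
\newcommand{\Tg}{T^{\fg}}
\newcommand{\TgG}{T^{\fg}_G}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\epsilon}{\varepsilon}

\title{Generic partially commuting derivations on o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a complete, model complete theory of fields of characteristic zero which is o-minimal or algebraically bounded. Given a graph $\Gamma$, let $T^\Gamma$ be the theory of models of $T$ with one $T$-derivation for each vertex, where adjacent derivations commute. We show that $T^\Gamma$ has a model completion if $\Gamma$ is chordal, and that it has no model companion otherwise. The positive half comes from a theorem on Lie algebra actions, which covers every subalgebra of the fundamental Lie algebra of a finite graph of finite-dimensional Lie algebras. For a general Lie algebra, coherence of the enveloping algebra is necessary for a model companion to exist, but it is not sufficient, and existence cannot be decided from a finite presentation. When $T$ is o-minimal, all of these model completions are distal, have open core $T$, and eliminate imaginaries.
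\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $T$ be a complete, model complete o-minimal theory expanding the theory of real closed ordered fields. Following Fornasiero and Kaplan~\cite{FK21}, a map $\delta$ from a model of $T$ to itself is called a \textbf{$T$-derivation} if it obeys the chain rule
\[
\delta f(\x)\ =\ \sum_{i=1}^n\frac{\partial f}{\partial x_i}(\x)\,\delta x_i
\]
for each $\0$-definable $\mathcal C^1$-function $f$ with open domain. The main theorem of~\cite{FK21} provides a model completion for the theory of models of $T$ with a $T$-derivation, and the same paper does this for finitely many commuting $T$-derivations.

\medskip

In this paper, we determine which patterns of commutation can be imposed. Let $\Gamma$ be a simple graph, possibly infinite. Let $T^\Gamma$ be the theory of models of $T$ with $T$-derivations $\delta_v$, one for each vertex $v$, such that $\delta_v\delta_w=\delta_w\delta_v$ whenever $v$ and $w$ are adjacent. Recall that $\Gamma$ is \textbf{chordal} if it has no induced cycle of length at least $4$. Our main result is Theorem~\ref{thm:chordal}:

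\begin{thm*}
If $\Gamma$ is chordal, then $T^\Gamma$ has a model completion. If $\Gamma$ is not chordal, then $T^\Gamma$ has no model companion.
\end{thm*}

For instance, there is a model completion for four derivations with $[\delta_1,\delta_2]=[\delta_2,\delta_3]=[\delta_3,\delta_4]=0$, and there is none if we also require $[\delta_4,\delta_1]=0$. The proof works equally well for derivations on algebraically bounded structures, such as algebraically closed, $p$-adically closed, or pseudofinite fields of characteristic zero.

\medskip

The known cases are as follows. For real closed fields, one derivation was treated by Singer~\cite{Si78} and several commuting ones by Rivi\`ere~\cite{Ri06}. For o-minimal $T$, complete graphs are treated in~\cite{FK21}, and graphs without edges by Fornasiero, Kaplan and Matthews~\cite{FKM26}. Fornasiero and Terzo~\cite{FT24} handle both kinds of graph for algebraically bounded $T$; see~\cite{Wa26} for infinitely many derivations. For pure fields, these two cases go back to McGrail~\cite{McG00} and to Moosa and Scanlon~\cite{MS14}. The closest earlier results are also for pure fields. Le\'on S\'anchez and Moosa~\cite{LM16} cover the join of a complete graph and a graph without edges, and Yaffe~\cite{Ya01} covers actions of finite-dimensional Lie algebras (see also~\cite{DL25}). As far as we know, both halves of the theorem are new for pure fields as well. We recall from a preprint version of~\cite{FT24}, though we have not rechecked its wording, the conjecture that a model completion exists whenever the derivations generate a monoid built from $\N$ by free and direct products. The $4$-cycle refutes that statement, since its monoid is a direct product of two free monoids.

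\medskip

We work throughout with the theory $\Tg$ of models of $T$ on which a Lie algebra $\fg$ acts by $T$-derivations. In \S\ref{sec:actions}, we reduce the existence of a model completion $\TgG$ to the stability of solvability under variation of parameters. In \S\ref{sec:kernels}, we prove a prolongation theorem and deduce that the existence of $\TgG$ is inherited by subalgebras and directed unions. In \S\ref{sec:mc}, we show that $\TgG$ exists when $\fg$ is built from finite-dimensional Lie algebras by amalgamated products and HNN extensions along subalgebras of these pieces. The main step, Proposition~\ref{prop:elim}, eliminates the derivations outside a subalgebra while keeping control of ranks along finitely many other subalgebras.

\medskip

In \S\ref{sec:linear}, we show that if $\TgG$ exists, then the enveloping algebra $U(\fg)$ is coherent, and we finish the proof of the main theorem. By a theorem of Eklof and Sabbagh~\cite{ES71}, the theory of modules over a ring has a model companion exactly when the ring is coherent. Kochloukova and Mart\'inez-P\'erez~\cite[Theorems C and D]{KM21}, following work of Droms on groups~\cite{Dr87}, showed that graphs of finite-dimensional Lie algebras have coherent enveloping algebras, and that the Lie algebra of a finite graph $\Gamma$ has one exactly when $\Gamma$ is chordal. This suggests that $\TgG$ exists if and only if $U(\fg)$ is coherent. We disprove this in Theorem~\ref{thm:counter}. We do not obtain an algebraic description of all $\fg$ for which $\TgG$ exists, but we show that no algorithm recognizes them among finitely presented Lie algebras. Finally, in \S\ref{sec:properties}, we extend the results of~\cite{FK21} on distality, the open core, and imaginaries to every $\TgG$.

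\subsection{Notation and conventions}
From now on, $T$ is a complete, model complete $L$-theory expanding the theory of fields of characteristic zero, $\M$ is a monster model of $T$, and $\bP:=\dcl_L(\0)$. We write $\cl$ for model-theoretic algebraic closure in $\M$. We assume that we are in one of two cases.
\begin{itemize}
\item[(O)] $T$ is an o-minimal theory of ordered fields. Here $T$-derivations are as above.
\item[(A)] $T$ is \textbf{algebraically bounded}: $\cl(A)$ is always the relative algebraic closure of the field $\bP(A)$ in $\M$. Here a $T$-derivation is a derivation which vanishes on $\bP$.
\end{itemize}
In both cases $\cl$ is a pregeometry. The words \emph{closed}, \emph{independent} and \emph{basis}, when applied to subsets of $\M$, refer to $\cl$, and $\rk$ is the associated rank. The dimension of a definable set is the largest rank of one of its points over a small set of defining parameters; it does not depend on that set. All $L$-formulas are evaluated in $\M$.

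\medskip

We fix a subfield $k\subseteq\bP$, for example $k=\Q$. Lie algebras are over $k$ and are small relative to $\M$. Modules are left modules. The language $L^{\fg}$ adds to $L$ a function symbol for each $\delta\in\fg$, and $\Tg$ extends $T$ by saying that these symbols give a Lie algebra homomorphism from $\fg$ to the $T$-derivations. Keeping only the symbols for a generating set of $\fg$ changes neither the models nor the existential formulas, up to equivalence. We therefore identify $T^\Gamma$ with $T^{\fg_\Gamma}$, where $\fg_\Gamma$ has generators $\delta_v$ and relations $[\delta_v,\delta_w]=0$ for adjacent $v,w$.

\section{Actions by \texorpdfstring{$T$}{T}-derivations}\label{sec:actions}

In this section, we fix a Lie algebra $\fg$. We begin with the properties of $T$ that we need.

\begin{fact}\label{fact:basic}\
\begin{enumerate}[(1)]
\item The $T$-derivations on a model of $T$ form a Lie algebra over $k$.
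\item If $N\models T$, then every map from a basis of $N$ to $N$ extends to a $T$-derivation on $N$.
\item Let $b\in\cl(\av)$. There are an $L$-formula $\sigma$, true of $(\av,b)$, and an $L(\0)$-definable map $g$ such that, in every model of $T$ with a $T$-derivation $\delta$,
\[
\sigma(\cv,d)\ \Longrightarrow\ d\in\cl(\cv)\ \text{ and }\ \delta d=g(\cv,d)\cdot\delta\cv.
\]
\item For each $L$-formula $\psi(\x,\y)$ and each $r$, the set $\{\bv:\dim\psi(\M,\bv)=r\}$ is $L(\0)$-definable.
\end{enumerate}
\end{fact}

In case (O), items (1) and (2) are in~\cite[\S2.3 and Lemma 2.13]{FK21}, and (4) follows from cell decomposition. For (3), write $b=f(\av_0)$ where $\av_0$ is an independent subtuple of $\av$ and $f$ is $L(\0)$-definable and $\mathcal C^1$ on an open set. In case (A), items (1) and (2) are field theory, (3) holds because $b$ is a simple root of a polynomial over $\bP[\av]$, and for (4) see~\cite{vdD89,JY23}.

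\subsection{$\fg$-fields}
A \textbf{partial $T$-derivation} is the restriction of a $T$-derivation on $\M$ to a subset of $\M$. By (2) and (3) above, this includes the $T$-derivations on elementary substructures. When convenient, we extend a partial $T$-derivation to $\M$ without changing its name.

\begin{lemma}\label{lem:der}
Let $A\subseteq\M$.
\begin{enumerate}[(1)]
\item Two $T$-derivations which agree on $A$ agree on $\cl(A)$. Each $T$-derivation $\delta$ maps $\cl(A)$ into $\cl(A\cup\delta A)$.
\item A partial $T$-derivation on $A$ can be extended with arbitrary values on any set $X$ independent over $A$.
\item A map $f:A\to\M$ is a partial $T$-derivation if all of its finite restrictions are.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Fact~\ref{fact:basic}(3). Let $A_0$ be a maximal independent subset of $A$. For (2), prescribe values on a basis of $\M$ containing $A_0\cup X$, and use (1). For (3), take a $T$-derivation $\delta$ agreeing with $f$ on $A_0$. Each $b\in A$ lies in $\cl(\av)$ for a finite $\av$ from $A_0$. Some $T$-derivation agrees with $f$ on $(\av,b)$, so $\delta b=f(b)$ by (1).
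\end{proof}

\begin{definition}
A \textbf{$\fg$-field} is a small closed set $A\subseteq\M$ together with a Lie algebra homomorphism from $\fg$ to the partial $T$-derivations $A\to A$. It is a \textbf{$\fg$-model} if $A$ is an elementary substructure of $\M$. A \textbf{$\fg$-extension} of $A$ is a $\fg$-field containing $A$ whose action extends that on $A$. Embeddings of $\fg$-fields are $L$-elementary maps which respect the action.
\end{definition}

Up to isomorphism, the $\fg$-models are the small models of $\Tg$. Every $\fg$-field is a $U(\fg)$-module, and it extends $\cl(\0)$ with the zero action. If $\av$ lies in a $\fg$-extension of $A$ and $\fh$ is a subalgebra of $\fg$, then $A\langle\av\rangle_{\fh}$ denotes the closure of $A$ together with all $ua_i$ for $u\in U(\fh)$. This is an $\fh$-field. We will often use the following consequence of Lemma~\ref{lem:der}(1): a family of $T$-derivations indexed by $\fg$ makes $\cl(S)$ a $\fg$-field as soon as it maps $S$ into $\cl(S)$ and the linear and bracket relations of $\fg$ hold at the elements of $S$.

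\begin{lemma}\label{lem:amalg}
Every $\fg$-field extends to a $\fg$-model. Any two $\fg$-extensions of a $\fg$-field $A$ embed over $A$ into a common one.
\end{lemma}
\begin{proof}
For the first claim, take a small model containing $A$ and extend each $\delta\in\fg$ by zero on a basis over $A$. Now let $B,C$ extend $A$. After moving $C$ by an automorphism of $\M$ over $A$, we may assume that a basis $X$ of $C$ over $A$ is independent over $B$. Extend $\delta|_B$ by the given values on $X$. The extension agrees with $\delta|_C$ on $A\cup X$, hence on $C$. Thus $\cl(B\cup C)$ is a common $\fg$-extension.
\end{proof}

\subsection{Solvability}
A \textbf{$\fg$-formula} is an expression $\psi(u_1x_{i_1},\ldots,u_mx_{i_m})$, where $\psi$ is an $L$-formula and $u_j\in U(\fg)$. It can be evaluated in any $\fg$-field. Since $T$ is model complete, each $\fg$-formula is equivalent in $\Tg$ to an existential formula. Conversely, by unnesting terms, each existential formula is equivalent to $\exists\x\,\varphi$ for a $\fg$-formula $\varphi$. The \textbf{$\fg$-type} of a tuple is the set of $\fg$-formulas that it satisfies.

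\medskip

A $\fg$-formula $\varphi(\x,\bv)$ with parameters in a $\fg$-field $A$ is \textbf{solvable} if it has a solution in a $\fg$-extension of $A$. Tuples of the same $\fg$-type generate isomorphic $\fg$-fields, by Lemma~\ref{lem:der}(1). So by Lemma~\ref{lem:amalg}, the solvability of $\varphi(\x,\bv)$ depends only on the $\fg$-type of $\bv$, and not on $A$.

\begin{definition}
Let $M$ be a $\fg$-model. A \textbf{variation} of $M$ is a $\fg$-model $M'$ together with an arbitrary map $b\mapsto b':M\to M'$. If $\varphi$ has parameters in $M$, then $\varphi'$ is obtained by replacing each parameter $b$ with $b'$. A statement about $M'$ holds \textbf{near $M$} if there are a $\fg$-formula $\chi(\y)$ and a tuple $\bv$ from $M$ satisfying $\chi$ such that the statement holds for every variation in which $\bv'$ satisfies $\chi$.
\end{definition}

If finitely many statements hold near $M$, then so does their conjunction. A statement which holds near $M$ viewed as an $\fh$-model, for some $\fh\subseteq\fg$, also holds near $M$ viewed as a $\fg$-model.

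\begin{proposition}\label{prop:criterion}
The following are equivalent:
\begin{enumerate}[(1)]
\item $\Tg$ has a model companion;
\item for each $\fg$-formula $\varphi(\x,\y)$ there is a $\fg$-formula $\chi(\y)$ such that, in every $\fg$-model, $\varphi(\x,\bv)$ is solvable if and only if $\chi(\bv)$ holds;
\item if $\varphi$ is a solvable $\fg$-formula over a $\fg$-model $M$, then $\varphi'$ is solvable near $M$.
\end{enumerate}
In this case, the model companion $\TgG$ is a model completion, and every $L^{\fg}$-formula is equivalent in $\TgG$ to a $\fg$-formula.
\end{proposition}
\begin{proof}
Since $T$ is model complete, $\Tg$ is inductive. So (1) says that its existentially closed models form an elementary class. Assume (1). By Lemma~\ref{lem:amalg}, the companion is a model completion. By the same lemma and model completeness, tuples of the same $\fg$-type in models of $\TgG$ have the same type. By compactness, every formula is equivalent to a $\fg$-formula. Applying this to $\exists\x\,\varphi$ gives (2), as solvability can be tested in an existentially closed extension.

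Clearly (2) implies (3). Assume (3), and add to $\Tg$ the sentence $\forall\y\,(\chi(\y)\to\exists\x\,\varphi(\x,\y))$ for each pair of $\fg$-formulas such that $\chi(\bv)$ implies the solvability of $\varphi(\x,\bv)$ in every $\fg$-model. Existentially closed models satisfy these sentences, and by (3) every model of them is existentially closed.
\end{proof}

The next lemma transfers finitely much information to a variation. If $\vv$ is a subtuple of $\uv$, then $\vv'$ denotes the corresponding subtuple of $\uv'$.

\begin{lemma}\label{lem:transfer}
Let $M$ be a $\fg$-model. All tuples below are finite tuples from $\M$.
\begin{enumerate}[(1)]
\item Each $\uv$ satisfies an $L(M)$-formula $\psi$ such that, in every variation, if $\psi'(\uv')$ holds and $\rk(\uv'|M')=\rk(\uv|M)$, then $\rk(\vv'|M')=\rk(\vv|M)$ for all subtuples $\vv$ of $\uv$.
\item Let $\delta\in\fg$, and suppose that some $T$-derivation extending $\delta|_M$ sends $\vv$ to $\wv$. Then $(\vv,\wv)$ satisfies an $L(M)$-formula $\psi$ such that, near $M$, if $\psi'(\vv',\wv')$ holds and $\rk(\vv'|M')=\rk(\vv|M)$, then some $T$-derivation extending $\delta|_{M'}$ sends $\vv'$ to $\wv'$.
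\item Let $\uv$ satisfy an $L(M)$-formula $\psi$ and let $\vv$ be a subtuple. Then $\vv$ satisfies an $L(M)$-formula $\psi_0$ such that, in every variation, if $\psi_0'(\vv')$ holds and $E\supseteq M'\vv'$ is small, then $\vv'$ extends to a solution $\uv'$ of $\psi'$ with
\[
\rk(\uv'|E)\ =\ \rk(\uv'|M'\vv')\ =\ \rk(\uv|M\vv).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Fact~\ref{fact:basic}(3), an upper bound on a rank is witnessed by a formula, which implies the same bound for all values of its parameters. For (1), let $\psi$ witness the values of $\rk(\vv|M)$ and $\rk(\uv|M\vv)$ as upper bounds, for each $\vv$. Their sum is $\rk(\uv|M)$, so neither can drop for $\uv'$. For (3), strengthen $\psi$ so that it witnesses the upper bound $r:=\rk(\uv|M\vv)$, and let $\psi_0$ say that the fiber of $\psi$ has dimension $r$.

For (2), let $\vv_0$ be a maximal subtuple of $\vv$ independent over $M$, and let $\wv_0$ be the corresponding subtuple of $\wv$. Take $\bv$ from $M$ such that $\vv$ lies in $\cl(\bv,\vv_0)$. For each remaining entry $v_i$, take $\sigma_i$ and $g_i$ as in Fact~\ref{fact:basic}(3), and let $\psi$ be the conjunction of the formulas
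\[
\sigma_i(\bv,\vv_0,v_i)\ \wedge\ w_i=g_i(\bv,\vv_0,v_i)\cdot(\delta\bv,\wv_0).
\]
Near $M$, we have $(\delta\bv)'=\delta(\bv')$. The rank assumption makes $\vv_0'$ independent over $M'$, so $\delta|_{M'}$ has an extension sending $\vv_0'$ to $\wv_0'$. By $\psi'$, it sends $\vv'$ to $\wv'$.
\end{proof}

\section{Kernels and their prolongations}\label{sec:kernels}

In this section, we fix a Lie algebra $\fa$ with a well-ordered $k$-basis $\Delta$, a well-ordered set $X$ of variables, and an $\fa$-field $A$.

\subsection{Rankings}
Let $\Theta$ be the free commutative monoid on $\Delta$, identified as a set with the Poincar\'e--Birkhoff--Witt basis of $U(\fa)$. The free $U(\fa)$-module on $X$ has the $k$-basis
\[
Z\ :=\ \{\theta x:\theta\in\Theta,\ x\in X\},
\]
whose elements we call \textbf{monomials}. We write $\delta z$ for the module action and $\theta*z\in Z$ for the commutative action of $\Theta$. We write $z\preceq w$ if $w\in\Theta*z$. Two monomials in the same variable have a least upper bound $z\vee w$ and a greatest lower bound $z\wedge w$. A \textbf{ranking} is a well-ordering $<$ of $Z$ such that, for $\gamma,\delta,\epsilon\in\Delta$:
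\begin{enumerate}[(R1)]
\item $z<\delta*z$, and $z<w$ implies $\delta*z<\delta*w$;
\item $\gamma*z<\delta*\epsilon*z$ whenever $\gamma$ has a nonzero coefficient in $[\delta,\epsilon]$.
\end{enumerate}
By (R2), swapping two adjacent factors in a word only introduces shorter words with smaller commutative image. Hence
\begin{equation}\label{eq:straighten}
\delta z-\delta*z\ \text{ is a $k$-linear combination of monomials }<\delta*z.
\end{equation}

Suppose that $\Delta_0\subseteq\Delta$ spans a subalgebra $\fh$. Let $p(z)$ and $q(z)$ count the factors of $z$ in $\Delta\setminus\Delta_0$ and in $\Delta_0$, respectively, and set $Z_{\fh}:=\{z:p(z)=0\}$. We attach two kinds of ranking to $\fh$. The ranking $<_\infty$ compares the pairs $(p(z),q(z))$ lexicographically. For an integer $W\geq1$, the ranking $<_W$ compares the \textbf{weights}
\[
|z|\ :=\ Wp(z)+q(z).
\]
In both cases, ties are broken by the exponent of the largest element of $\Delta$ at which the monomials differ, and then by the variable. Property (R2) holds because $\fh$ is a subalgebra. The set $Z_{\fh}$ is an initial segment for $<_\infty$. All of these rankings have the same restriction to $Z_{\fh}$, which we call the \textbf{degree ranking} for $\fh$.

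\medskip

Fix a ranking, and let $\av=(a_x)_{x\in X}$ lie in an $\fa$-extension of $A$. We write $z(\av)$ for the value of $z$ at $\av$. We call $z$ a \textbf{leader} of $\av$ over $A$ if
\[
z(\av)\ \in\ \cl\big(A\cup\{w(\av):w<z\}\big).
\]
By Lemma~\ref{lem:der}(1) and \eqref{eq:straighten}, the set of leaders is upward closed for $\preceq$. If $\Delta$ and $X$ are finite, it has finitely many $\preceq$-minimal elements, by Dickson's lemma. The remaining monomials index a basis of $A\langle\av\rangle_{\fa}$ over $A$.

\subsection{Prolongation}
\begin{definition}
Let $Z_0$ be an initial segment of $Z$. A \textbf{kernel on $Z_0$} (over $A$) is a $k$-linear map $u$ from the span of $Z_0$ to $\M$ such that, for each $\delta\in\Delta$, some $T$-derivation $\tilde\delta$ extending $\delta|_A$ satisfies
\[
\tilde\delta\,u(z)\ =\ u(\delta z)\qquad\text{whenever }\delta*z\in Z_0.
\]
The leaders of $u$ are the $z\in Z_0$ with $u(z)\in\cl(A\cup\{u(w):w<z\})$.
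\end{definition}

A kernel on all of $Z$ makes $\cl(A\cup u(Z))$ an $\fa$-extension of $A$, in which $u(z)=z(\av)$ for $\av:=(u(x))_{x\in X}$. The next proposition is a form of Riquier's integrability criterion. The last paragraph of its proof follows~\cite[Proposition 6.4]{FK21}. For kernels over pure fields, see~\cite{Pi14,DL25}.

\begin{proposition}\label{prop:prolong}
Let $B$ be the upward closure of a set $P\subseteq Z$. Let $Z_0$ be an initial segment which contains $P$ and contains $\beta_1\vee\beta_2$ for all $\beta_1,\beta_2\in P$ in the same variable. Let $u$ be a kernel on $Z_0$ with leader set $B\cap Z_0$, and let $(c_z)_{z\in Z\setminus(Z_0\cup B)}$ be independent over $A\cup u(Z_0)$. Then $u$ extends to a kernel on $Z$ with leader set $B$ such that $u(z)=c_z$ for $z\notin Z_0\cup B$.
\end{proposition}
\begin{proof}
We use transfinite induction. Limit stages are handled by Lemma~\ref{lem:der}(3), so it suffices to extend $u$ to $z:=\min(Z\setminus Z_0)$, with $u(z)=c_z$ if $z\notin B$ and $u(z)\in\cl(A\cup u(Z_0))$ if $z\in B$. For each factor $\delta$ of $z$, write $z=\delta*z_\delta$. The earlier requirements on $\tilde\delta$ concern only its values on $A$ and at the $u(v)$ with $v<z_\delta$. The one new requirement is
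\begin{equation}\tag{$E_\delta$}
\tilde\delta\,u(z_\delta)-u(\delta z_\delta)\ =\ 0.
\end{equation}
If $z_\delta\notin B$, then we can meet it for any choice of $u(z)$ by changing $\tilde\delta$, using Lemma~\ref{lem:der}(2). This settles the case $z\notin B$.

Suppose that $z\in B$. Since $z\notin P$, the set $D:=\{\delta:z_\delta\in B\}$ is nonempty. For $\delta\in D$, equation $(E_\delta)$ determines a value of $u(z)$ by \eqref{eq:straighten}, and this value lies in $\cl(A\cup u(Z_0))$ by Lemma~\ref{lem:der}(1). We must show that these equations are equivalent for all $\delta\in D$.

First, suppose that $z=\delta*\epsilon*w$ with $w\in B$. Write $[\delta,\epsilon]=\sum_\gamma\lambda_\gamma\gamma$ and set $\eta:=[\tilde\delta,\tilde\epsilon]-\sum_\gamma\lambda_\gamma\tilde\gamma$. This $T$-derivation vanishes on $A$. For $v<w$, we have $\delta*\epsilon*v\in Z_0$, so (R2) and \eqref{eq:straighten} give
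\[
\eta\,u(v)\ =\ u\big(\delta\epsilon v-\epsilon\delta v-[\delta,\epsilon]v\big)\ =\ 0.
\]
Since $w$ is a leader, we get $\eta\,u(w)=0$. The monomials $\delta*w$, $\epsilon*w$, and $\gamma*w$ for $\lambda_\gamma\neq0$ lie in $Z_0$. So, whatever value is given to $u(z)$, this equation reads
\[
\tilde\delta\,u(\epsilon w)-u(\delta\epsilon w)\ =\ \tilde\epsilon\,u(\delta w)-u(\epsilon\delta w).
\]
As $\epsilon w-z_\delta$ is a combination of monomials below $z_\delta$, the left side is the left side of $(E_\delta)$. In the same way, the right side is the left side of $(E_\epsilon)$. Thus $(E_\delta)$ and $(E_\epsilon)$ are equivalent.

Now let $\delta,\epsilon\in D$ be arbitrary, and take $\beta_1\preceq z_\delta$ and $\beta_2\preceq z_\epsilon$ in $P$. We have $\beta_1\vee\beta_2\preceq z$, and equality fails as $z\notin Z_0$. So $\beta_1\vee\beta_2\preceq z_\gamma$ for some $\gamma\in D$. If $\gamma\neq\delta$, then $z=\gamma*\delta*(z_\gamma\wedge z_\delta)$ and $\beta_1\preceq z_\gamma\wedge z_\delta$, so $(E_\gamma)$ is equivalent to $(E_\delta)$ by the first case. For the same reason, it is equivalent to $(E_\epsilon)$.
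\end{proof}

\subsection{Subalgebras}
\begin{corollary}\label{cor:induce}
Let $\fh$ be a subalgebra of $\fa$ and let $E$ be an $\fh$-extension of the $\fa$-field $A$. Then some $\fa$-extension of $A$ is an $\fh$-extension of $E$.
\end{corollary}
\begin{proof}
Choose $\Delta$ to contain a basis of $\fh$, let $\av$ enumerate $E$, and use the ranking $<_\infty$. The map $z\mapsto z(\av)$ is a kernel on $Z_{\fh}$. Its leader set $P$ is upward closed within $Z_{\fh}$, and $Z_{\fh}$ is closed under $\vee$. Apply Proposition~\ref{prop:prolong}.
\end{proof}

\begin{corollary}\label{cor:local}
If $\Tg$ has a model companion, then so does $T^{\fh}$ for every subalgebra $\fh\subseteq\fg$. Conversely, if $T^{\fh}$ has a model companion for every finitely generated $\fh\subseteq\fg$, then so does $\Tg$.
\end{corollary}
\begin{proof}
We use Proposition~\ref{prop:criterion}(2). By Corollary~\ref{cor:induce}, an $\fh$-formula $\varphi(\x,\bv)$ over a $\fg$-model has a solution in an $\fh$-extension if and only if it has one in a $\fg$-extension. This proves the second claim, since each $\fg$-formula is an $\fh$-formula for some finitely generated $\fh$.

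For the first, let the $\fg$-formula $\chi(\y)$ express the solvability of $\varphi$. In models of $\Tg$, the truth of $\chi(\bv)$ depends only on the $\fh$-type of $\bv$. By compactness, $\chi$ is equivalent in $\Tg$ to an $\fh$-formula. This formula expresses solvability in every $\fh$-model, since every $\fh$-model embeds in a $\fg$-model by Corollary~\ref{cor:induce} with $A=\cl(\0)$.
\end{proof}

\section{The model completion}\label{sec:mc}

To solve a system involving two Lie algebras with a common subalgebra $\fh$, we reduce the part belonging to one of them to a requirement on $\fh$ alone. This requirement will consist of a formula together with prescribed ranks, so we need an elimination result for requirements of this kind.

\subsection{Conditions}
In this subsection, $\fa$ is finite-dimensional, $M$ is an $\fa$-model, and $\av$ is a finite tuple in an $\fa$-extension of $M$. For a subalgebra $\fk\subseteq\fa$, define $H_{\fk}(\av|M):\N\to\N$ by
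\[
H_{\fk}(\av|M)(s)\ :=\ \rk\big(\{\delta_1\cdots\delta_ra_i:\ r\leq s,\ \delta_1,\ldots,\delta_r\in\fk,\ a_i\text{ in }\av\}\,\big|\,M\big).
\]

\begin{remark}\label{rem:leaders}
This is the number of non-leaders of degree at most $s$ for the degree ranking for $\fk$. So if $H_{\fk}(\av'|M')=H_{\fk}(\av|M)$ and the minimal leaders of $\av$ for this ranking are leaders of $\av'$, then $\av$ and $\av'$ have the same leaders.
\end{remark}

\begin{definition}
A \textbf{rank condition along $\fk$} is a requirement $H_{\fk}(\x_0|M)=h$, where $\x_0$ is a subtuple of the variables and $h:\N\to\N$. An \textbf{$\fa$-condition} $C$ over $M$ consists of an $\fa$-formula over $M$ and finitely many rank conditions along subalgebras of $\fa$. Given a variation $M'$, we obtain $C'$ by changing the parameters and computing the ranks over $M'$.
\end{definition}

Fix a subalgebra $\fh\subseteq\fa$. For $W\geq1$, give the elements of $\fh$ weight $1$ and the other elements of $\fa$ weight $W$. Let $H^W(\av|M)(s)$ be the rank over $M$ of the set of all $\delta_1\cdots\delta_ra_i$ of total weight at most $s$. By \eqref{eq:straighten} for $<_W$, we have
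\[
H^W(\av|M)(s)\ =\ \rk\big(\{z(\av):|z|\leq s\}\,\big|\,M\big)
\]
for \emph{any} basis $\Delta$ containing a basis of $\fh$. The next lemma shows that this one function controls all rank conditions. Its proof adapts the homogenization trick from the theory of Gr\"obner bases.

\begin{lemma}\label{lem:count}
Let $W\geq1$, let $\fk\subseteq\fa$ be a subalgebra, and let $\av_0$ be a subtuple of $\av$. Then $\av$ satisfies an $\fa$-formula $\varphi$ over $M$ such that, for every variation $M'$ and every solution $\av'$ of $\varphi'$ in an $\fa$-extension of $M'$,
\[
H^W(\av'|M')=H^W(\av|M)\ \Longrightarrow\ H_{\fk}(\av_0'|M')=H_{\fk}(\av_0|M).
\]
\end{lemma}
\begin{proof}
Choose $\Delta$ to contain a basis of $\fh$ and a basis of $\fk$. Let $<$ be the ranking which puts the monomials in the variables of $\av_0$ before all others, and which orders each of these two classes by the ranking $<_\infty$ attached to $\fk$. The $\fk$-monomials in the variables of $\av_0$ form an initial segment, so the leaders of $\av$ determine $H_{\fk}(\av_0|M)$. With $|z|$ still denoting the weight attached to $\fh$, set
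\[
\hat B\ :=\ \Big\{(z,j)\in Z\times\N:\ z(\av)\in\cl\big(M\cup\{w(\av):w<z,\ |w|\leq|z|+j\}\big)\Big\}.
\]
The projection of $\hat B$ to $Z$ is the leader set of $\av$. If $(z,j)\in\hat B$, then $(z,j+1)\in\hat B$. Also $(\delta*z,j)\in\hat B$ for $\delta\in\Delta$, by Lemma~\ref{lem:der}(1) and by \eqref{eq:straighten} applied to both $<$ and $<_W$. By Dickson's lemma, $\hat B$ is generated under these operations by finitely many pairs. Let $\varphi$ witness the corresponding algebraic dependencies, as in Fact~\ref{fact:basic}(3). If $\av'$ satisfies $\varphi'$, then its set $\hat B'$ is closed under the same operations, so $\hat B'\supseteq\hat B$. Listing the finitely many monomials of weight at most $s$ in the order $<$, we see that
\[
H^W(\av|M)(s)\ =\ \#\big\{(z,j)\notin\hat B:\ |z|+j=s\big\},
\]
and likewise for $\av'$. So if the two functions $H^W$ agree, then $\hat B'=\hat B$, and the leader sets agree.
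\end{proof}

\begin{proposition}\label{prop:elim}
Suppose that $\av$ satisfies an $\fa$-condition $C$ over $M$. Then $\av$ satisfies an $\fh$-condition $D$ over $M$ such that the following holds near $M$: if $\av'$ satisfies $D'$ in an $\fh$-extension of $M'$, then there is an $\fa$-extension of $M'$ which is an $\fh$-extension of $M'\langle\av'\rangle_{\fh}$ and in which $\av'$ satisfies $C'$.
\end{proposition}
\begin{proof}
Choose $\Delta$ containing a basis $\Delta_0$ of $\fh$. Let $B$ be the leader set of $\av$ over $M$ for $<_\infty$, and let $P$ be the finite set of its minimal elements. By an \emph{$\fh$-leader} we mean a leader for the degree ranking for $\fh$. Since $Z_{\fh}$ is an initial segment for $<_\infty$, the $\fh$-leaders of $\av$ form the set $B\cap Z_{\fh}$.

We first replace $<_\infty$ by a ranking of order type at most $\omega$. For $\beta\in P$, the element $\beta(\av)$ is algebraic over $M$ and finitely many $w(\av)$ with $w<_\infty\beta$. Take $W$ so large that $w<_W\beta$ for all of these pairs. Then the leader set for $<_W$ contains $B$. The complements of the two leader sets are nested, and both index bases of $M\langle\av\rangle_{\fa}$ over $M$, so they are equal. We use the ranking $<_W$ from now on. Its leader set determines $H^W$. So by Lemma~\ref{lem:count}, there is an $\fa$-formula $\varphi$ over $M$, true of $\av$, such that every solution of $\varphi'$ with leader set $B$ over $M'$ satisfies $C'$.

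\medskip

Next we define $D$. Take $s$ such that $Z_0:=\{z:|z|\leq s\}$ contains $P$, all joins of two elements of $P$, and all monomials needed to write $\varphi$. Let $\uv:=(z(\av))_{z\in Z_0}$ and let $\vv$ be the subtuple indexed by $Z_0\cap Z_{\fh}$. We view $\varphi$ as an $L(M)$-formula in $\uv$. Apply Lemma~\ref{lem:transfer}(1) to $\uv$, and apply Lemma~\ref{lem:transfer}(2) to the kernel requirement for each $\delta\in\Delta$. We get an $L(M)$-formula $\psi$, true of $\uv$, such that near $M$ every solution $\uv'$ of $\psi'$ with $\rk(\uv'|M')=\rk(\uv|M)$ has the following properties:
\begin{enumerate}[(i)]
\item it satisfies $\varphi'$;
\item its subtuples have the same ranks over $M'$ as those of $\uv$ have over $M$;
\item it defines a kernel $u'$ on $Z_0$ over $M'$, whose leader set is $B\cap Z_0$ by (ii).
\end{enumerate}
Take $\psi_0$ as in Lemma~\ref{lem:transfer}(3), viewed as an $\fh$-formula. Let $D$ consist of $\psi_0$ and the rank condition $H_{\fh}(\x|M)=H_{\fh}(\av|M)$.

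\medskip

Let $\av'$ satisfy $D'$. Set $E':=M'\langle\av'\rangle_{\fh}$ and $\vv':=(z(\av'))_{z\in Z_0\cap Z_{\fh}}$. The rank condition gives $\rk(\vv'|M')=\rk(\vv|M)$. By the choice of $\psi_0$, we can extend $\vv'$ to a solution $\uv'$ of $\psi'$ which is independent from $E'$ over $M'\vv'$ and has $\rk(\uv'|M')=\rk(\uv|M)$. So (i)--(iii) hold. By (ii), the elements of $P\cap Z_{\fh}$ are $\fh$-leaders of $\av'$. By Remark~\ref{rem:leaders}, the $\fh$-leaders of $\av'$ are exactly the elements of $B\cap Z_{\fh}$. Hence the elements
\[
c_z\ :=\ z(\av'),\qquad z\in Z_{\fh}\setminus(Z_0\cup B),
\]
are independent over $M'\vv'$, and therefore over $M'\uv'$. Complete them to a family $(c_z)_{z\notin Z_0\cup B}$ independent over $M'\uv'$. Proposition~\ref{prop:prolong} extends $u'$ to a kernel on $Z$ with these values and with leader set $B$. In the resulting $\fa$-extension $N'$ of $M'$, the tuple $\av'$ satisfies $C'$.

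\medskip

It remains to see that $N'$ is an $\fh$-extension of $E'$. By Lemma~\ref{lem:der}(1), it suffices to show that $u'(z)=z(\av')$ for all $z\in Z_{\fh}$, where the right side is computed in $E'$. We use induction on $z$. This holds by construction unless $z\in B\setminus Z_0$. In that case $z=\delta*w$ with $\delta\in\Delta_0$ and $w\in B\cap Z_{\fh}$. By induction and \eqref{eq:straighten}, the actions of $\delta$ on $N'$ and on $E'$ agree at $v(\av')$ for all $v<w$ in $Z_{\fh}$. They also agree on $M'$. As $w$ is an $\fh$-leader of $\av'$, they agree at $w(\av')$. Thus $u'(\delta w)=(\delta w)(\av')$, and \eqref{eq:straighten} gives $u'(z)=z(\av')$.
\end{proof}

\subsection{Amalgamated products and HNN extensions}
Let $\fh$ be a subalgebra of a Lie algebra $\fb$. If $\fh$ is also a subalgebra of $\fa$, then $\fb*_{\fh}\fa$ denotes the amalgamated free product. If $d:\fh\to\fb$ is a linear map with $d[\delta,\epsilon]=[d\delta,\epsilon]+[\delta,d\epsilon]$, then the corresponding \textbf{HNN extension} is
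\[
\fb*_d\ :=\ \big\langle\fb,t\ \big|\ [t,\delta]=d\delta\text{ for }\delta\in\fh\big\rangle.
\]
The natural maps from $\fa$ and $\fb$ to $\fb*_{\fh}\fa$, and from $\fb$ to $\fb*_d$, are injective; see~\cite[\S2]{KM21} for references. The first part of the next lemma is the chain argument behind Robinson's joint consistency theorem; compare the interpolative fusions of~\cite{KTW21}.

\begin{lemma}\label{lem:glue}
Let $N$ be a $\fb$-field which is an $\fh$-extension of an $\fh$-field $E$.
\begin{enumerate}[(1)]
\item Let $N_2$ be an $\fa$-field which is an $\fh$-extension of $E$. Then there is a $(\fb*_{\fh}\fa)$-field which is a $\fb$-extension of $N$ and into which $N_2$ embeds over $E$ as an $\fa$-field.
\item Let $\tau:E\to N$ be a partial $T$-derivation with $\tau\delta-\delta\tau=d\delta$ on $E$ for all $\delta\in\fh$. Then there is a $(\fb*_d)$-field which is a $\fb$-extension of $N$ and in which $t$ extends $\tau$.
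\end{enumerate}
\end{lemma}
\begin{proof}
For (1), set $N_1:=N$. By Lemma~\ref{lem:amalg}, we may assume that $N_1$ and $N_2$ have a common $\fh$-extension $N^*$. Corollary~\ref{cor:induce} gives a chain $N^*\subseteq N_3\subseteq N_4\subseteq\cdots$ of $\fh$-fields in which $N_{i+2}$ is a $\fb$-extension of $N_i$ for odd $i$ and an $\fa$-extension of $N_i$ for even $i$. Its union carries actions of $\fa$ and $\fb$ which agree on $\fh$.

\medskip

For (2), it suffices to find a $\fb$-extension $N^+$ of $N$ and an extension $\tau:N\to N^+$ satisfying the same identity on $N$, since we can then iterate and take the union. Let $X$ be a basis of $N$ over $E$, and extend $\tau$ so that $(\tau x)_{x\in X}$ is independent over $N$. Then $N^*:=\cl(N\cup\tau X)$ contains $\tau N$. Extend each $\delta\in\fh$ to $N^*$ by setting
\[
\delta(\tau x)\ :=\ \tau(\delta x)-(d\delta)x\qquad(x\in X).
\]
This is linear in $\delta$. The $T$-derivation $[\tau,\delta]-d\delta$ vanishes on $E\cup X$, hence on $N$. So for $\delta,\epsilon\in\fh$ and $x\in X$, we have $\delta\epsilon\tau x=\tau\delta\epsilon x-(d\delta)\epsilon x-\delta(d\epsilon)x$. Therefore
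\[
(\delta\epsilon-\epsilon\delta)\tau x\ =\ \tau[\delta,\epsilon]x-\big([d\delta,\epsilon]+[\delta,d\epsilon]\big)x\ =\ \tau[\delta,\epsilon]x-\big(d[\delta,\epsilon]\big)x,
\]
which is the value assigned to $[\delta,\epsilon]$ at $\tau x$. Thus $N^*$ is an $\fh$-extension of $N$, and Corollary~\ref{cor:induce} provides $N^+$.
\end{proof}

\subsection{Existence of the model completion}
\begin{definition}
A \textbf{splitting} of $\fg$ is a chain $0=\fg_0\subseteq\cdots\subseteq\fg_m=\fg$ in which each step has one of two forms:
\begin{enumerate}[(i)]
\item $\fg_{i+1}=\fg_i*_{\fh}\fa$ with $\fa$ finite-dimensional, in which case $\fa$ is called a \textbf{vertex algebra};
\item $\fg_{i+1}=\fg_i*_d$ for some $d:\fh\to\fg_i$.
\end{enumerate}
In both cases, $\fh$ must be a subalgebra of an earlier vertex algebra, where $\fg_0=0$ counts as a vertex algebra.
\end{definition}

The fundamental Lie algebra of a finite graph of finite-dimensional Lie algebras, in the sense of~\cite{KM21}, has a splitting.

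\begin{thm}\label{thm:split}
Suppose that each finitely generated subalgebra of $\fg$ embeds in a Lie algebra with a splitting. Then $\Tg$ has a model completion.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:local}, we may assume that $\fg$ has a splitting. By a \emph{$\fg$-condition}, we mean a $\fg$-formula together with finitely many rank conditions along subalgebras of vertex algebras. By Proposition~\ref{prop:criterion}, it is enough to prove:
\begin{itemize}
\item[($*$)] If a $\fg$-condition $C$ over a $\fg$-model $M$ is satisfied by a tuple $\av$ in a $\fg$-extension of $M$, then near $M$, the condition $C'$ is satisfied in a $\fg$-extension of $M'$.
\end{itemize}
We use induction on the length of the splitting. For $\fg=0$, use Lemma~\ref{lem:transfer}(1), and Lemma~\ref{lem:transfer}(3) with $\vv$ empty. For the induction step, assume that ($*$) holds for $\fb:=\fg_{m-1}$. After lengthening $\av$ by the values of subterms, we may assume that the formula in $C$ is a conjunction of an $L(M)$-formula and equations $\delta x_i=x_j$, with $\delta$ taken from any given generating set of $\fg$.

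\medskip

Suppose that $\fg=\fb*_{\fh}\fa$. Then we may write $C$ as the conjunction of a $\fb$-condition $C_1$ and an $\fa$-condition $C_2$. Let $D$ be the $\fh$-condition obtained from $C_2$ by Proposition~\ref{prop:elim}. Since $\fh$ lies in a vertex algebra of $\fb$, the conjunction of $C_1$ and $D$ is a $\fb$-condition. So near $M$, some $\av'$ in a $\fb$-extension $N$ of $M'$ satisfies $C_1'$ and $D'$. By the choice of $D$, the tuple $\av'$ satisfies $C_2'$ in an $\fa$-extension $N_2$ of $M'$ which is an $\fh$-extension of $E:=M'\langle\av'\rangle_{\fh}$. Lemma~\ref{lem:glue}(1) gives a $\fg$-extension of $M'$ in which $\av'$ satisfies $C'$.

\medskip

Now suppose that $\fg=\fb*_d$. Adding variables $\y$ for $t\x$, we may write $C$ as the conjunction of $t\x=\y$ and a $\fb$-condition $C_1(\x,\y)$ satisfied by $(\av,\cv)$, where $\cv:=t\av$. The map $u\mapsto tu-ut$ extends $d$ to a map $U(\fh)\to U(\fb)$. For $v=\sum_iu_ix_i$ with $u_i\in U(\fh)$, set
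\[
v^t\ :=\ \sum_i\big(u_iy_i+(du_i)x_i\big).
\]
This expression involves only $\fb$. We have $t(v(\av))=v^t(\av,\cv)$ and $(\delta v)^t=\delta v^t+(d\delta)v$ for $\delta\in\fh$. Let $Z$ be the set of $\fh$-monomials in $\x$, with the degree ranking, and let $B$ be the leader set of $\av$ over $M$. Let $Z_0$ consist of the monomials of degree at most $s$, where $s$ bounds the degrees of the minimal leaders. Add to $C_1$ the following, all of which $(\av,\cv)$ satisfies:
\begin{itemize}
\item the rank condition $H_{\fh}(\x|M)=H_{\fh}(\av|M)$;
\item the formula given by Lemma~\ref{lem:transfer}(1) for $(z(\av))_{z\in Z_0}$;
\item the formula given by Lemma~\ref{lem:transfer}(2) for $t$ and the tuples $(z(\av))_{z\in Z_0}$ and $(z^t(\av,\cv))_{z\in Z_0}$.
\end{itemize}
Near $M$, some $(\av',\cv')$ satisfies $C_1'$ in a $\fb$-extension $N$ of $M'$. By Remark~\ref{rem:leaders}, $\av'$ has leader set $B$. Moreover, there is a $T$-derivation $\tau$ extending $t|_{M'}$ such that
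\begin{equation}\label{eq:tau}
\tau\big(z(\av')\big)\ =\ z^t(\av',\cv')
\end{equation}
for $z\in Z_0$. By Lemma~\ref{lem:der}(2), we can arrange that \eqref{eq:tau} also holds for all $z\notin B$.

We show by induction that \eqref{eq:tau} holds for every $z\in Z$. In the remaining case, $z=\delta*w$ with $w\in B$. The $T$-derivation $\eta:=[\tau,\delta]-d\delta$ vanishes on $M'$, as $M'$ is a $\fg$-model. For any monomial $v$ satisfying \eqref{eq:tau}, we have
\begin{equation}\label{eq:eta}
\eta\big(v(\av')\big)\ =\ \tau\big((\delta v)(\av')\big)-(\delta v)^t(\av',\cv').
\end{equation}
For $v<w$, the right side is zero by induction and \eqref{eq:straighten}. Since $w$ is a leader, $\eta(w(\av'))=0$. Now \eqref{eq:eta} for $v=w$, together with \eqref{eq:straighten}, gives \eqref{eq:tau} for $z$.

By \eqref{eq:tau} and \eqref{eq:eta}, $\tau$ maps $E:=M'\langle\av'\rangle_{\fh}$ into $N$ and satisfies $[\tau,\delta]=d\delta$ on $E$ for all $\delta\in\fh$. As $\tau\av'=\cv'$, Lemma~\ref{lem:glue}(2) gives a $\fg$-extension of $M'$ in which $C'$ is satisfied.
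\end{proof}

\begin{example}
Theorem~\ref{thm:split} applies to all locally finite-dimensional Lie algebras and to their free products. It also applies to four derivations subject only to $[\delta_1,\delta_2]=[\delta_3,\delta_4]$. This Lie algebra is an HNN extension of the free Lie algebra on $\delta_2,\delta_3,\delta_4$, with $\fh=k\delta_2$ and $t=\delta_1$.
\end{example}

\section{Linear equations and coherence}\label{sec:linear}

In this section, we find obstructions to the existence of $\TgG$. Given elements $r_1,\ldots,r_m$ of a ring $R$, a \textbf{syzygy} of these elements is a tuple $\sv\in R^m$ with $\sum_is_ir_i=0$. The ring is (left) \textbf{coherent} if the syzygies of each finite tuple form a finitely generated module.

\subsection{Coherence is necessary}
\begin{lemma}\label{lem:linear}
Let $M$ be a $\fg$-model, let $K\supseteq k$ be a subfield of $M$ annihilated by $\fg$, and set $R:=K\otimes_kU(\fg)$.
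\begin{enumerate}[(1)]
\item Every small $R$-module containing $M$ embeds over $M$ into a $\fg$-extension of $M$.
\item Let $r_i\in R$ and $b_i\in M$. The system $r_1x=b_1,\ldots,r_mx=b_m$ is solvable if and only if $\sum_is_ib_i=0$ for every syzygy $\sv$ of $r_1,\ldots,r_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $X$ be a $K$-basis of a complement of $M$ in the module, and identify $X$ with a subset of $\M$ independent over $M$. Extend each $\delta\in\fg$ to $\cl(M\cup X)$ with the values on $X$ given by the module structure. The extension is $K$-linear, so it agrees with the module action on $M\oplus KX$. Thus the relations of $\fg$ hold on $M\cup X$. In (2), the condition is clearly necessary. If it holds, then $M$ embeds in $(M\oplus R)/\sum_iR(b_i,-r_i)$, where the class of $(0,1)$ is a solution. Now apply (1).
\end{proof}

With this lemma, the argument of Eklof and Sabbagh for modules~\cite{ES71} carries over.

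\begin{proposition}\label{prop:coherent}
If $\Tg$ has a model companion, then $U(\fg)$ is coherent.
\end{proposition}
\begin{proof}
Let $R:=U(\fg)$ and let $S$ be the module of syzygies of $r_1,\ldots,r_m\in R$. By Proposition~\ref{prop:criterion}, the solvability of the system $r_ix=y_i$ is expressed by a formula. By Lemma~\ref{lem:linear}(2) and compactness, it follows in $\Tg$ from the equations $\sum_is_iy_i=0$ for $\sv$ in some finite $S_0\subseteq S$. Embed $R^m/RS_0$ in a $\fg$-model, by applying Lemma~\ref{lem:linear}(1) to its direct sum with any $\fg$-model. Let $\bv$ be the image of the standard basis. The system $r_ix=b_i$ is solvable, so $\sum_is_ib_i=0$ for all $\sv\in S$. This says that $S=RS_0$.
\end{proof}

\begin{example}
Let $\fa$ be finite-dimensional and let $\fg:=\fa\otimes k[X,X^{-1}]$ be its loop algebra. Sierra and Timmins~\cite{ST26} show that $U(\fg)$ is coherent only if $\fa$ is nilpotent, in which case $\fg$ is locally finite-dimensional. So $\TgG$ exists if and only if $\fa$ is nilpotent.
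\end{example}

\subsection{Graphs}
The next lemma is contained in~\cite[Theorem D]{KM21}. We give a direct proof, which exhibits a system whose solvability is not first-order. The choice of system is modeled on the Bestvina--Brady subgroups of graph groups.

\begin{lemma}\label{lem:cycle}
If $\Gamma$ is a cycle of length $n\geq4$, then $R:=U(\fg_\Gamma)$ is not coherent.
\end{lemma}
\begin{proof}
Let $\delta_1,\ldots,\delta_n$ be the generators in cyclic order, with indices taken modulo $n$. Then $R$ is the algebra of the monoid $\Lambda$ with relations $\delta_i\delta_{i+1}=\delta_{i+1}\delta_i$, graded by length. Set $r_i:=\delta_i-\delta_{i+1}$ and $I:=\sum_iRr_i$. For $m\geq1$, the elements $s_i:=\sum_{j=0}^m\delta_{i+1}^j\delta_i^{m-j}$ form a syzygy of degree $m$, since $s_ir_i=\delta_i^{m+1}-\delta_{i+1}^{m+1}$. The module of syzygies is graded, so it suffices to show that $\sv$ is not generated by homogeneous syzygies of lower degree.

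Let $f:R\to k$ be the linear map with value $1$ on the elements of $\delta_2\Lambda$ of length $m$, and value $0$ on the rest of $\Lambda$. For $r\in I$, we have $f(\delta_2r)=0$, because the coefficients of each homogeneous part of $r$ sum to zero. We also have $f(\delta_nr)=0$. Indeed, $\delta_2$ and $\delta_n$ are distinct and not adjacent, so deleting the other letters maps $\Lambda$ onto the free monoid on these two, and hence $\delta_2\Lambda\cap\delta_n\Lambda=\0$. It follows that
\[
\delta_1(r,c)\ :=\ (\delta_1r,f(r)),\qquad\delta_i(r,c)\ :=\ (\delta_ir,0)\quad(i\neq1)
\]
defines an $R$-module structure on $I\oplus k$. Set $b_i:=(r_i,0)$. A word of length less than $m$ sends $b_i$ into $I\oplus0$, so all syzygies of degree less than $m$ vanish at $\bv$. On the other hand, the only nonzero contribution to the second coordinate of $\sum_is_ib_i$ comes from $\delta_1^mb_1$, and it is $f(\delta_1^m-\delta_2\delta_1^{m-1})=-1$.
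\end{proof}

\begin{thm}\label{thm:chordal}
For any graph $\Gamma$, the following are equivalent:
\begin{enumerate}[(1)]
\item $T^\Gamma$ has a model completion;
\item $T^\Gamma$ has a model companion;
\item $\Gamma$ is chordal.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). If $\Gamma_0$ is an induced subgraph of $\Gamma$, then $\fg_{\Gamma_0}$ is a retract of $\fg_\Gamma$, and so a subalgebra. Thus (2) implies (3) by Corollary~\ref{cor:local}, Proposition~\ref{prop:coherent} and Lemma~\ref{lem:cycle}.

Assume (3). By Theorem~\ref{thm:split}, it suffices to find a splitting of $\fg_\Gamma$ when $\Gamma$ is finite. By a theorem of Dirac~\cite{Di61}, every nonempty finite chordal graph has a vertex whose neighbors form a clique. So we can list the vertices as $v_1,\ldots,v_m$ in such a way that the set $K_i$ of earlier neighbors of $v_i$ is a clique. Let $\fg_i$ be the Lie algebra of the induced graph on $v_1,\ldots,v_i$. Let $\fh_i\subseteq\fa_i$ be the abelian Lie algebras with bases $K_i$ and $K_i\cup\{v_i\}$. Then $\fg_i=\fg_{i-1}*_{\fh_i}\fa_i$. If $K_i$ is nonempty and $v_j$ is its last element, then $K_i\subseteq K_j\cup\{v_j\}$, so $\fh_i\subseteq\fa_j$. Thus we have a splitting.
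\end{proof}

\subsection{Coherence is not sufficient}
Let $\ff$ be the free Lie algebra on $g,e_2,e_3,e_4$, and let $\fe:=\ff\rtimes ke_1$ be the semidirect product given by
\[
[e_1,g]=0,\qquad[e_1,e_2]=e_3,\qquad[e_1,e_3]=2e_4,\qquad[e_1,e_4]=3[e_2,e_3].
\]
We grade $\fe$ by giving $e_i$ degree $i$ and $g$ degree $1$. The coherence proof below is a simple instance of the homological method of Jaikin-Zapirain and Linton~\cite{JL25}.

\begin{thm}\label{thm:counter}
The ring $K\otimes_kU(\fe)$ is coherent for every field $K\supseteq k$, but $T^{\fe}$ has no model companion.
\end{thm}
\begin{proof}
The ring $R:=K\otimes_kU(\fe)$ is a differential polynomial ring in $e_1$ over the free associative algebra $A:=K\otimes_kU(\ff)$. So it is free over $A$ on either side. Since $A$ has global dimension $1$, the global dimension of $R$ is at most $2$~\cite[Theorem 7.5.3]{MR01}. Let $I$ be a left ideal with $m$ generators and let $S\subseteq R^m$ be their module of syzygies. Then $S$ is projective. We have $K[e_1]=R/\ff R=K\otimes_AR$, so
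\[
\Tor_1^R\big(K[e_1],I\big)\ =\ \Tor_2^R\big(K[e_1],R/I\big)\ =\ \Tor_2^A(K,R/I)\ =\ 0.
\]
Thus $K[e_1]\otimes_RS$ embeds in $K[e_1]^m$ and is finitely generated. Let $\fm$ be the ideal of $R$ generated by the elements of positive degree. Then $S=S_0+\fm S$ for a finitely generated submodule $S_0$, and so $S=S_0+\fm^jS$ for all $j$. Write $S$ as a direct summand of a free module, and let $F_0$ be the submodule spanned by the finitely many basis vectors occurring in $S_0$. The other coordinates of any element of $S$ lie in $\bigcap_j\fm^j=0$. So $S\subseteq F_0$, and $S$ is a retract of $F_0$. Thus $S$ is finitely generated and $R$ is coherent.

\medskip

For the second claim, we consider the operators
\[
r_1(\lambda)\ :=\ g,\qquad r_j(\lambda)\ :=\ p_j(\lambda)e_j-e_1^j\quad(j=2,3,4),\qquad\text{where }p_j(\lambda):=\prod_{i=1}^{j-1}(i-\lambda).
\]
If $\lambda$ is transcendental over $k$, then they have no nonzero syzygy over $k(\lambda)\otimes_kU(\fe)$. Indeed, $r_j(\lambda)/p_j(\lambda)$ takes the value $e_j$ at $\lambda=\infty$. Scaling a nonzero syzygy by a power of $\lambda$ and evaluating at $\infty$, we would obtain a nonzero syzygy of $g,e_2,e_3,e_4$ over $U(\fe)$. There is none, because there is none over $U(\ff)$, and $U(\fe)$ is a free right $U(\ff)$-module.

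We claim that there is a nonzero syzygy over $U(\fe)$ when $\lambda=n$ is a positive integer. Let $R_0\subseteq U(\fe)$ be the subalgebra generated by $e_1,\ldots,e_4$. Its Hilbert series is $(1-s)^{-1}(1-s^2-s^3-s^4)^{-1}$. We may assume that $r_2(n),r_3(n),r_4(n)$ have no nonzero syzygy over $R_0$. They are homogeneous of degrees $2,3,4$, so
\[
Q\ :=\ R_0\Big/\sum_{j=2}^4R_0\,r_j(n)
\]
has Hilbert series $(1-s)^{-1}$. That is, $Q$ has dimension $1$ in each degree. The operators $X^{i+1}\frac{d}{dX}$ on $k[X,X^{-1}]$ satisfy the defining relations among the $e_i$, so they make this ring an $R_0$-module. Each $r_j(n)$ with $j\geq2$ annihilates $X^{-n}$, which gives a module map $Q\to k[X,X^{-1}]$ with $1\mapsto X^{-n}$. Since $e_2e_1^{n-1}X^{-n}\neq0$, this map is injective in degree $n+1$. Since $e_1^{n+1}X^{-n}=0$, we can write $e_1^{n+1}=\sum_{j=2}^4s_jr_j(n)$. As $g$ commutes with $e_1$, we get
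\[
e_1^{n+1}r_1(n)-\sum_{j=2}^4gs_j\,r_j(n)\ =\ 0,
\]
which proves the claim.

Suppose that $T^{\fe}$ has a model companion, and let $\sigma(\lambda)$ be the formula
\[
\forall y_1\ldots y_4\ \exists x\ \bigwedge_{j=1}^4r_j(\lambda)x=y_j.
\]
Let $M$ be an existentially closed model. By Lemma~\ref{lem:linear}(2), $\sigma(\lambda)$ holds for each $\lambda\in M$ which is annihilated by $\fe$ and transcendental over $k$. By Lemma~\ref{lem:linear}(1), no nonzero element of $U(\fe)$ annihilates $M$, so $\sigma(n)$ fails for each positive integer $n$. By compactness, some model of the companion contains an element $\lambda$ which is annihilated by $\fe$, is transcendental over $k$, and fails $\sigma$. This is a contradiction.
\end{proof}

Unlike the case of graphs, the general case admits no effective criterion. The proof follows the pattern of the Adian--Rabin theorem.

\begin{corollary}
Let $k=\Q$. No algorithm decides, given a finite presentation of $\fg$, whether $\Tg$ has a model companion.
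\end{corollary}
\begin{proof}
By Bokut'~\cite{Bo72}, there is a finitely presented Lie algebra over $\Q$ with unsolvable word problem. Let $\fc$ be its direct product with the Lie algebra of the $4$-cycle, with generators $c_1,\ldots,c_m$. For a Lie polynomial $w$ in these generators, set
\[
\fg_w\ :=\ \big\langle\fc,t_1,\ldots,t_m\ \big|\ [t_i,w]=c_i\text{ for all }i\big\rangle.
\]
If $w=0$ in $\fc$, then $\fg_w$ is free, so there is a model companion. Otherwise, $\fg_w$ is an iterated HNN extension of $\fc$ along $\Q w$, so it contains $\fc$. Then there is no model companion, by Corollary~\ref{cor:local} and Theorem~\ref{thm:chordal}.
\end{proof}

All of our obstructions come from linear equations, and none depends on $T$. We leave the following open.

\begin{question}
Suppose that Proposition~\ref{prop:criterion}(2) holds for systems of linear differential equations, with the coefficients among the parameters. Does $\TgG$ exist? For $k=\Q$, is the existence of $\TgG$ independent of $T$?
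\end{question}

\section{Properties of the model completion}\label{sec:properties}

In this section, $\fg$ is any Lie algebra for which $\TgG$ exists. Given a finite set $J$ of monomials in $\x$ which contains the variables, set $\jmath(\x):=(z(\x))_{z\in J}$. By Proposition~\ref{prop:criterion}, every definable set in a model $M\models\TgG$ has the form $\jmath^{-1}(\tilde Y)$ for some $J$ and some $L(M)$-definable $\tilde Y\subseteq M^J$. Once this is known, the arguments of~\cite{FK21} need little change.

\begin{proposition}
$\TgG$ is complete. If $T$ has quantifier elimination, is stable, has NIP, or is distal, then the same is true of $\TgG$. In particular, $\TgG$ is distal if $T$ is o-minimal.
\end{proposition}
\begin{proof}
A $\fg$-formula without variables is an $L$-sentence, which gives completeness. Each $\fg$-formula can be written as an $L$-formula applied to terms $z(\x)$, which gives quantifier elimination. Each of these terms involves only one variable, so a $\fg$-formula with the order property or the independence property yields an $L$-formula with the same property. For distality, we argue as in~\cite[Theorem 4.15]{FK21}. Let $(\av_i)_{i\in I_1+(c)+I_2}$ be indiscernible, with $I_1,I_2$ infinite and without endpoints, and let $(\av_i)_{i\neq c}$ be indiscernible over $\bv$. For every choice of monomials, the tuples $\jmath(\av_i)$ and $\jmath(\bv)$ satisfy the same hypotheses in $T$. If $T$ is distal, then the whole sequence $(\jmath(\av_i))$ is $L$-indiscernible over $\jmath(\bv)$. Hence $(\av_i)$ is indiscernible over $\bv$.
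\end{proof}

In the next proof, the use of generic boxes comes from Boxall and Hieronymi~\cite{BH12}. The argument for imaginaries is that of Tressl, presented in~\cite[\S5.4]{FK21}.

\begin{proposition}
If $T$ is o-minimal, then every open definable set in a model $M\models\TgG$ is $L(M)$-definable, and $\TgG$ eliminates imaginaries.
\end{proposition}
\begin{proof}
We first note that $\jmath$ has dense image. Given an open box in $M^J$, choose $(u(z))_{z\in Z}$ in $\M$, independent over $M$, with $(u(z))_{z\in J}$ in that box. By Lemma~\ref{lem:der}(2), $u$ is a kernel on $Z$. Since $M$ is existentially closed, the image of $\jmath$ meets the box.

Let $O\subseteq M^n$ be open and definable. Let $Y\subseteq M^{2n}$ be the closed set of all $(\av,\bv)$ such that the box $\prod_i(a_i,b_i)$ is contained in $O$. Write $Y=\jmath^{-1}(\tilde Y)$, let $\pi:M^J\to M^{2n}$ be the projection onto the variables, and let $G$ be the image under $\pi$ of the interior of $\tilde Y$. By density, $G$ lies in the closure of $Y$, so $G\subseteq Y$. If $Q\subseteq Y$ is a nonempty open box, then $\tilde Y$ is dense in $\pi^{-1}(Q)$. By o-minimality it has interior there, so $G$ meets $Q$. Each point of $O$ lies in $\prod_i(a_i,b_i)$ for all $(\av,\bv)$ in some such $Q$. Thus $O$ is the union of the boxes indexed by $G$, and it is $L(M)$-definable.

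Now let $M$ be a monster model of $\TgG$ and let $A=\jmath^{-1}(\tilde A)$ be a nonempty definable set. The topological closure $F$ of $\jmath(A)$ is $L(M)$-definable, so it has a code in $T$. We show that $A$ has a code by induction on $\dim F$. Set $A_1:=\jmath^{-1}(F)\setminus A$. Since $\tilde A\cap F$ is dense in $F$ and $\jmath(A_1)\subseteq F\setminus\tilde A$, the closure of $\jmath(A_1)$ has smaller dimension than $F$. So $A_1$ is empty or has a code by induction. An automorphism fixes $A$ if and only if it fixes both $F$ and $A_1$, so their codes together code $A$.
\end{proof}

\end{document}
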